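\documentclass[reprint,amsmath,amssymb,aip,jcp]{revtex4-2}
\usepackage{bm}
\newtheorem{theorem}{Theorem}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Pp}{\Pi^{\perp}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Reweighting non-equilibrium steady states along collective variables without a Markov assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dynamical reweighting predicts the behavior of a driven system from trajectories recorded at another driving force. If only collective variables (CVs) are recorded, the existing Maximum Caliber scheme needs a Markov model, an expansion around detailed balance and a guess for the direction of each jump, and it has no error bound. We derive a rule that needs none of these. It multiplies the Laplace-transformed reference transition matrix by $(1-\Xi)^{-1}$, where $\Xi$ correlates local entropy production with later occupation in the reference run. For overdamped dynamics we prove that the rule is exact at any driving strength if the CVs are Markovian. Otherwise its error is controlled by the work $\eta$, in units of $k_{\rm B}T$, that the force does over the distance the CVs diffuse while the hidden coordinates relax. With equilibrium data, the relative error is of order $\eta$ for mean first-passage times out of a biased equilibrium and, for moderate free-energy slopes, for the steady current along a single periodic CV. These bounds do not grow with the barrier height, the total driving or the coupling to hidden coordinates. The order $\eta$ is optimal: we construct two equilibrium systems whose CV trajectories have identical statistics and whose driven currents differ by this relative amount.
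\end{abstract}

\maketitle

\section{Introduction}

Molecular motors, sheared polymers and molecules under a constant torque all settle into non-equilibrium steady states (NESS). Their currents and transition times depend nonlinearly on the driving force, so each new force usually calls for a new simulation or experiment. Reweighting aims to obtain the whole dependence from one reference data set.

For equilibrium averages this is achieved by histogram reweighting.\cite{FS} Methods for dynamics are reviewed in Ref.~\onlinecite{KB}. Girsanov reweighting is exact,\cite{DHK} and its marginal version reduces the variance at long times.\cite{MGR} Both need the noise or the microscopic force at every integration step, as do path-weight sensitivities of Markov state models (MSMs).\cite{SG} Generator learning from biased data also uses microscopic information.\cite{Dev} None of them applies when only a few collective variables (CVs) have been recorded.

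Bause and Bereau\cite{BB} addressed this case by extending a Maximum Caliber (MaxCal) scheme\cite{BWKB} to CVs. It turns a reference MSM $q_{ij}$ at lag-time $\tau$ into
\begin{equation}
p_{ij}=q_{ij}\exp\left[\zeta+\tfrac12\left(c_i+c_j+\Delta S_{ij}-\Delta S^q_{ij}\right)\right],
\label{eq:maxcal}
\end{equation}
where $\Delta S_{ij}$ and $\Delta S^q_{ij}$ are the target and reference entropy productions of a jump, and the constants enforce normalization. The derivation assumes Markovian CVs and jumps that are close to detailed balance. Along a periodic CV each jump must also be assigned a direction. For a peptide under a strong torque, the authors found that lag-times long enough for the Markov assumption were too long for this assignment.

Rigorous results on hidden coordinates have a narrower scope. Coarse-grained response theory gives the second-order response from measurements on a weakly perturbed system.\cite{BHK,MBSK} Closest to our aim, M\"uller and von Renesse estimate the second-order response from equilibrium CV data, with an error controlled by a spectral gap.\cite{MvR} Error bounds for effective dynamics require the coupling to the hidden coordinates to be weak compared with their relaxation rate.\cite{LL,LLS,HNS} Exact nonlinear response identities are known for local perturbations of fully resolved Markov processes.\cite{BL,ZL}

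Here we give a rule that uses only CV trajectories, applies at finite force and keeps the memory of the reference dynamics. Its ingredients are known: the Dyson equation, the fluctuation-dissipation theorem and its NESS form,\cite{SS,CFG} a local-equilibrium closure like that of Wilemski and Fixman,\cite{WF} and Laplace-transformed or stopped correlation functions.\cite{HS,Str} To our knowledge, the resulting rule, its error bounds at arbitrary coupling and the matching lower bound are new.

Section~\ref{sec:theory} introduces the rule, and Sec.~\ref{sec:methods} shows how observables follow from it. Section~\ref{sec:results} treats Markovian CVs, general microstates, equilibrium targets and NESS targets, and then the limit that applies to every CV-based method. The proofs are in the appendices.

\section{Theory}
\label{sec:theory}

We consider overdamped dynamics with smooth coefficients at inverse temperature $\beta$, in a periodic box of any dimension. The generator of the reference system can be written as
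\begin{equation}
Lu=\pi^{-1}\nabla\cdot(\pi\,\mathbb{D}\nabla u)+\bm\nu\cdot\nabla u,
\qquad \nabla\cdot(\pi\bm\nu)=0 .
\end{equation}
Here $\pi(x)>0$ is the stationary density and $\mathbb{D}(x)$ is a positive definite diffusion tensor. The local mean velocity $\bm\nu(x)$ vanishes for an equilibrium reference. Brackets denote averages in the stationary reference process. Norms and adjoints refer to $\av{u,w}=\av{uw}$. We write
\[
\Gamma(u,w)=\nabla u\cdot\mathbb{D}\nabla w,\qquad \cE(u,w)=\av{\Gamma(u,w)},
\]
and drop the second argument when it equals the first.

\subsection{Collective variables}

The CVs $z=\xi(x)$ are smooth, and may be nonlinear or periodic. Their Jacobian has full rank almost everywhere, and their diffusion tensor is $D_{kl}(x)=\Gamma(\xi_k,\xi_l)$. The target system feels an additional smooth force $f(z)$ along the CVs, which need not be conservative. Its generator is
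\begin{equation}
L_f=L+V,\qquad Vu=\beta\sum_k f_k\,\Gamma(\xi_k,u).
\end{equation}
With $F^2=\beta^2\max f\cdot Df$ we have $|Vu|\le F\,\Gamma(u)^{1/2}$.

We use two resolutions. In the first, CV space is divided into finitely many microstates with indicators $\chi_i$ and probabilities $\pi_i$, and $\Pi$ is the conditional average given the microstate. At \emph{full resolution}, $\Pi$ is the conditional average given $z$, and matrices become operators on functions of $z$. In both cases $\Pp=1-\Pi$, and a function $g$ is \emph{resolved} if $\Pi g=g$.

The error bounds use a Poincar\'e inequality for the unresolved coordinates,
\begin{equation}
\Pi\big[(\Pp u)^2\big]\le\eps\,\Pi\big[\Gamma_{\parallel}(u)\big]\quad\text{for all }u .
\label{eq:poincare}
\end{equation}
For microstates, $\Gamma_\parallel=\Gamma$. At full resolution, $\Gamma_\parallel(u)=\min_c\Gamma(u-c\cdot\xi)$, minimized at each point, is the part of $\Gamma$ tangent to the level sets of $\xi$. In equilibrium, $\eps$ bounds the relaxation time of the dynamics confined to one microstate or level set. This is the usual assumption for effective dynamics,\cite{LL} but we add no condition on the coupling. The small parameter is
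\begin{equation}
\eta=F\sqrt{\eps}.
\end{equation}
For one CV with constant $D$ and $f$ it equals $\beta|f|\sqrt{D\eps}$.

\subsection{Local entropy production}

We book the entropy production\cite{Sei} of the force $f$ in the microstate where it occurs. For a reference trajectory sampled at a short interval $\delta$, the amount in microstate $i$ during the step ending at time $0$ is
\begin{equation}
\Delta S_i=\frac{\beta}{2}\Big[(\chi_i f)(z_{-\delta})+(\chi_i f)(z_0)\Big]\cdot(z_0-z_{-\delta}).
\end{equation}
Periodic CVs are unwrapped from one sample to the next, so no jump over a long lag-time has to be given a direction. We subtract the local mean,
\begin{equation}
\Delta S_i^{c}=\Delta S_i-\delta\,\bar\sigma_i\,\chi_i(z_0),\qquad
\bar\sigma_i=\lim_{\delta\to0}\frac{\av{\Delta S_i}}{\delta\,\pi_i},
\end{equation}
which is zero for an equilibrium reference.

\subsection{Reweighting}

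We allow for an absorbing set $B$, a resolved closed set with non-empty interior. Let $t_B$ be the time at which it is first reached, with $t_B=\infty$ if there is no such set. The discounted time spent in microstate $j$ is
\begin{equation}
T_j=\int_0^{t_B}e^{-st}\chi_j(z_t)\,\dd t .
\end{equation}
We take $s>0$, or $s\ge0$ if $B$ is present. For microstates outside $B$, the reference data give two matrices,
\begin{equation}
Q_{ij}=\frac{\av{\chi_i(z_0)\,T_j}}{\pi_i},\qquad
\Xi_{ij}=\lim_{\delta\to0}\frac{\av{\Delta S_i^{c}\,T_j}}{\delta\,\pi_i}.
\label{eq:data}
\end{equation}
Without absorption, $Q(s)$ is the Laplace transform of $q_{ij}(\tau)$ over all lag-times. Let $P(s)$ be the same matrix for the target dynamics, started from the reference distribution within each microstate. Our prediction for it is
\begin{equation}
\hat P(s)=Q(s)\,\big[1-\Xi(s)\big]^{-1}.
\label{eq:rule}
\end{equation}

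The reason is as follows. In configuration space, the resolvents $R=(s-L)^{-1}$ and $R_f=(s-L_f)^{-1}$ obey the Dyson equation $R_f=R(1-VR)^{-1}$. For an equilibrium reference, the fluctuation-dissipation theorem gives $\Xi=\Pi VR$ on resolved functions. Equation~\eqref{eq:rule} is then the exact solution of the problem in which $V$ is replaced by $\Pi V$. The reference generator, with all its memory, is left untouched.

\section{Methods}
\label{sec:methods}

For steady-state quantities we take $s=0$ without absorption and replace $\chi_j$ by $\chi_j-\pi_j$ in $T_j$. The averages in Eq.~\eqref{eq:data} are taken before the time integral. We call this the \emph{stationary case}. The target distribution $p_i$ and the mean velocity $v$ of a periodic CV are predicted by
\begin{equation}
\hat p=\pi\,(1-\Xi)^{-1},\qquad \hat v=v_0+\sum_i\hat p_i\Lambda_i .
\label{eq:steady}
\end{equation}
Here $\pi$ and $\hat p$ are row vectors, $v_0$ is the reference velocity, and
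\begin{equation}
\Lambda_i=\lim_{t\to\infty}\lim_{\delta\to0}\frac{1}{\delta\,\pi_i}
\Big\langle\Delta S_i^{c}\Big(z_t-\frac{z_{-\delta}+z_0}{2}\Big)\Big\rangle
\label{eq:lambda}
\end{equation}
is a local Green--Kubo coefficient. For a resolved observable $g$ we write $\av{g}_f$ for its target average and $\hat g=\sum_i\hat p_ig_i$ for the prediction.

For first-passage times to $B$ from an initial distribution $p^0$, the Laplace-transformed survival probability is $\sum_{ij}p_i^0P_{ij}(s)$. The moments $M^{(n)}$ are therefore predicted by
\begin{equation}
\hat M^{(n)}=n\,(-\partial_s)^{n-1}\sum_{ij}p^0_i\hat P_{ij}(s)\Big|_{s=0}.
\end{equation}

Both $\Xi$ and $\Lambda$ are linear in $f$, so one set of correlation functions serves for all strengths of a given force. No lag-time is chosen and no exponential path weight appears. The rule does not use $\mathbb{D}$, $\eps$ or the potential of mean force.

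\section{Results}
\label{sec:results}

\subsection{Markovian collective variables}

We call the CVs \emph{Markovian} if both $D(x)$ and the law of the CV trajectory started at $x$ depend on $x$ only through $\xi(x)$. This is the situation that an MSM is meant to approximate.

\begin{theorem}
\label{th:exact}
For Markovian CVs at full resolution, $1-\Xi$ is invertible and
\[
\hat P=P,\qquad \hat p=p,\qquad \hat v=v .
\]
This holds for every force, and for both equilibrium and NESS references.
\end{theorem}

Predictions from finite microstates converge to those at full resolution as the microstates are refined (Appendix~\ref{app:op}).

Equation~\eqref{eq:maxcal} is not exact under the same assumption, however fine the microstates. For a conservative force it makes $p_{ij}/q_{ij}$ a function of $i$ times a function of $j$. It therefore preserves the mixed derivative of the logarithm of the transition density. In a harmonic well with relaxation rate $k$, that derivative is $k/(2D\sinh k\tau)$, which is strictly decreasing in $k$. A change of stiffness is thus missed at every $\tau>0$. On a ring, assigning the shorter arc to each jump also caps the predicted speed at half a turn per lag-time, whereas a free particle moves at $\beta Df$.

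\subsection{Hidden coordinates and finite microstates}

The next bound holds at either resolution, for any number of CVs and any reference. It contains a condition number that is computed from the data,
\begin{equation}
C^2=\sup_{\|g\|=1}\av{\tilde g,Q\tilde g},\qquad \tilde g=(1-\Xi)^{-1}g ,
\end{equation}
with $g$ resolved. A NESS reference also contributes the unresolved fluctuation of $\sigma=\beta\sum_kf_k\,\bm\nu\cdot\nabla\xi_k$, measured by $\omega^2=\sup\Pi[(\Pp\sigma)^2]$. In equilibrium $\omega=0$.

We compare densities relative to $\pi$. For an initial distribution $p^0_i=h_i\pi_i$, let $\bar r=P^\dagger h$ and $\hat r=\hat P^\dagger h$. In the stationary case, let $\bar r_i=p_i/\pi_i$, $\hat r_i=\hat p_i/\pi_i$ and $h=0$.

\begin{theorem}
\label{th:general}
If $\eta<1$ and $1-\Xi$ is invertible, then
\begin{equation}
\|\hat r-\bar r\|\le C\sqrt\eps\left[\frac{F^2\|\bar r\|+F\av{h,\bar r}^{1/2}}{1-\eta}+\omega\|\bar r\|\right].
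\label{eq:general}
\end{equation}
In the stationary case with an equilibrium reference, also
\begin{equation}
|\hat v-v|\le\frac{\sqrt\eps\,F^2\|\bar r\|}{1-\eta}\big(D_\infty+C^2\|\Lambda\|^2\big)^{1/2},
\label{eq:generalv}
\end{equation}
where $D_\infty$ is the long-time diffusion coefficient of that CV in the reference system.
\end{theorem}

Discretization and hidden coordinates both enter through $\eps$. For an equilibrium reference, the steady-state errors are of second order in the force, so linear response is exact for any microstates. The constant $C$ grows with the slowest time scale, however, and the bound is weak for high barriers. The next two theorems remove it.

\subsection{Equilibrium reweighting}

Suppose that $\beta f=\nabla\phi$ outside $B$, for a smooth, bounded, single-valued $\phi(z)$. Let $\mu\propto\pi e^{\phi}$ be the biased Boltzmann distribution outside $B$, and let $\av{\cdot,\cdot}_\mu$ be its inner product.

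\begin{theorem}
\label{th:eq}
Take an equilibrium reference at full resolution, a force of this form, and $\eta<1$. Then $1-\Xi$ is invertible, and for resolved $h$ and $g$,
\begin{equation}
|\av{h,(\hat P-P)g}_\mu|\le\frac{\eta}{1-\eta}\av{h,Ph}_\mu^{1/2}\av{g,Pg}_\mu^{1/2}.
\label{eq:eqbound}
\end{equation}
Without absorption, $\hat p$ is exactly the CV marginal of $\mu$. With absorption, the first-passage moments from the initial distribution $h\mu$ obey
\begin{equation}
\begin{aligned}
|\hat M^{(n)}-M^{(n)}|\le{}& n!\,\big[(1-\eta)^{-n}-1\big]\,t_1^{\,n-1}\\
&\times\av{h,Ph}_\mu^{1/2}\av{1,P1}_\mu^{1/2},
\end{aligned}
\label{eq:moments}
\end{equation}
where $P=P(0)$ and $t_1$ is the longest decay time of the absorbed target dynamics.
\end{theorem}

For a start from $\mu$ itself, the mean first-passage time $M_\mu$ satisfies
\begin{equation}
\big|\hat M_\mu/M_\mu-1\big|\le\frac{\eta}{1-\eta}.
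\end{equation}
For a start from $\mu$ restricted to a resolved state $A$, we have $\av{h,Ph}_\mu\le M_A/\mu(A)$. The relative error of the mean time $M_A$ then obeys the same bound times $[M_\mu/(\mu(A)M_A)]^{1/2}$. Neither the barrier height nor the range of $\phi$ appears, although both change the passage time exponentially.

The theorem also covers some driven problems. With one periodic CV, every force is a gradient once $B$ cuts the ring. With several CVs, it covers a constant torque if the passage is also stopped after a fixed number of turns, since the box can then be unrolled over that many periods.

\subsection{NESS reweighting}

We now take a single CV of period $1$ with nowhere vanishing gradient. Let $G(z)$ be its potential of mean force and $\mathcal A=\beta\oint f\,\dd z$ the affinity. For a smooth observable $g(z)>0$, define
\begin{equation}
\eta_*[g]=\sqrt{\eps D_{\max}}\,\Big(2\beta\max|f|+\max\big|(\ln g-\beta G)'\big|\Big).
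\end{equation}

\begin{theorem}
\label{th:ness}
Take an equilibrium reference at full resolution, with $\mathcal A\ne0$ and $\eta_*[1]<1$. Then $1-\Xi$ is invertible in the stationary case, $\hat v$ has the sign of $v$, and
\begin{equation}
\Big|\ln\frac{\hat v}{v}\Big|\le\frac{\eta}{1-\eta_*[1]}.
\label{eq:ness}
\end{equation}
If also $\eta_*[g]<1$, then $\hat g>0$ and
\begin{equation}
\Big|\ln\frac{\hat g}{\av{g}_f}\Big|\le\frac{\eta}{1-\eta_*[1]}+\frac{\eta}{1-\eta_*[g]}.
\end{equation}
\end{theorem}

The condition $\eta_*[1]<1$ asks that the work and the free energy change by less than about $k_{\rm B}T$ over the distance $\sqrt{\eps D_{\max}}$. It involves slopes only. The affinity and the barriers may be arbitrarily large, and there may be a single barrier per turn, which was the problematic case in Ref.~\onlinecite{BB}. The hidden coordinates may be arbitrarily numerous and may dominate the friction.

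\subsection{Limit of reweighting along collective variables}

The rule uses only two-time correlations. One might hope that the full statistics of the CV trajectory would give a smaller order of error. In the worst case they do not.

\begin{theorem}
\label{th:lower}
There are constants $c,\eta_0>0$ and two equilibrium systems in a two-dimensional periodic box, with the first coordinate as CV, that have the following properties. Both have a flat potential of mean force and the same constant $D$, and both satisfy Eq.~\eqref{eq:poincare} with the same $\eps$. Their stationary CV trajectories have the same law. Under a constant force with $0<\eta\le\eta_0$, their velocities satisfy
\begin{equation}
\big|\ln(v_+/v_-)\big|\ge2c\,\eta .
\end{equation}
\end{theorem}

Any method based on reference CV trajectories gives the same prediction for both systems, even with unlimited data. Its logarithmic error is therefore at least $c\eta$ for one of them, while Theorem~\ref{th:ness} guarantees $\eta/(1-2\eta)$ for both. Rescaling length and time gives $D$ and $\eps$ any values. Equation~\eqref{eq:ness} is thus optimal up to a constant factor. In the same example, the effective dynamics built from $G$ and $D$ has a relative error that does not vanish as $\eta\to0$.

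The construction uses a change of basis in the hidden space, an idea familiar from aggregated Markov models.\cite{Kie} Other examples of responses that hidden variables make unidentifiable are given in Refs.~\onlinecite{Luc,Fal}. They concern linear response, which in our equilibrium setting is fixed by the data.

\section{Conclusion}

We have replaced MaxCal reweighting along CVs by a rule that needs no lag-time, no expansion around detailed balance and no assignment of jump directions. It is exact for Markovian CVs. With hidden coordinates its error is set by the work done while they relax, and for the steady current no method based on equilibrium CV trajectories has a smaller worst-case order.

Several limits remain. Inertial dynamics is not covered. The relative bounds of Theorems~\ref{th:eq} and~\ref{th:ness} require an equilibrium reference and hold in the limit of fine microstates. For a general non-conservative force on several CVs, or a NESS reference with hidden coordinates, we have only Theorem~\ref{th:general} and its condition number. The time $\eps$ has to be estimated separately, and the entries of $\hat P$ are not guaranteed to be non-negative outside the exact case. All statements concern exact correlation functions: we have not analyzed sampling errors and report no simulations. Tests on molecular systems are the natural next step.

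\appendix

\section{Operator form of the rule}
\label{app:op}

\emph{Resolvents.} Let $H^1$ denote the functions with square-integrable gradient. The function $u=Rg\in H^1$ solves $(s-L)u=g$ outside $B$ and vanishes on $B$. In the stationary case, $u$ is the mean-zero solution of $-Lu=g-\av g$. The mean of $T_j$ given $x_0$ is $R\chi_j(x_0)$. Hence $Q=\Pi R\Pi$, and likewise $P=\Pi R_f\Pi$. Since $\bm\nu\cdot\nabla$ is antisymmetric, in all cases
\begin{equation}
s\|u\|^2+\cE(u)=\av{u,g}.
\label{eq:energy}
\end{equation}
By Rellich's theorem $R$ is compact. So is $VR$, because $\|VRg\|^2\le F^2\av{Rg,g}$.

\emph{The measured matrices.} Put $a=\beta\chi_if$ and $\Delta z=z_0-z_{-\delta}$. For smooth $u$, we apply It\^o's formula to the forward process and to the time-reversed process, whose generator is $L^\dagger=L-2\bm\nu\cdot\nabla$. This gives
\begin{align*}
\delta^{-1}\av{a(z_{-\delta})\cdot\Delta z\;u(x_0)}&\to\av{a\cdot[uL\xi+2\Gamma(\xi,u)]},\\
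\delta^{-1}\av{a(z_0)\cdot\Delta z\;u(x_0)}&\to-\av{u\,a\cdot L^\dagger\xi}.
\end{align*}
Here $a$ only needs to be bounded. The conditional means of $\Delta z$ given either end point are $O(\delta)$. Also $\av{|\Delta z|^2}=O(\delta)$, and $\av{[u(x_0)-u(x_{-\delta})]^2}=O(\delta)\|u\|_{H^1}^2$. Both left sides are therefore bounded by a constant times $\|u\|_{H^1}$, uniformly in $\delta$, and the limits extend to $u\in H^1$.

The mean of the two limits is $\av{\chi_i(Vu+\sigma u)}$. Taking $u=1$ shows that $\bar\sigma=\Pi\sigma$. After centering,
\begin{equation}
\delta^{-1}\av{\Delta S^c_i\,u(x_0)}\to\av{\chi_iWu},\quad W=\Pi V+\Pi\sigma\Pp .
\label{eq:W}
\end{equation}
At full resolution the same calculation applies with $\chi_i$ any bounded function of $z$. The Markov property of $x_t$ now gives $\Xi=WR$ on resolved functions. This operator is compact, so $1-\Xi$ is invertible if it is injective.

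For a periodic CV $\xi$, let $U=\xi+w_0$ solve $LU=v_0$, with $w_0$ periodic and of mean zero. The mean of $z_t-z_0$ given $x_0$ is $v_0t+w_0-e^{tL}w_0$, and $e^{tL}w_0\to0$ in $H^1$. The remaining half step in Eq.~\eqref{eq:lambda} contributes $\av{\Delta S_i^c\Delta z}/2\delta\to\av{\chi_iV\xi}$. Thus
\begin{equation}
\Lambda=\Pi V\xi+Ww_0 .
\end{equation}

\emph{Error identities.} For resolved $g$, put $\tilde g=(1-\Xi)^{-1}g$ and $\hat u=R\tilde g$. Then $W\hat u=\tilde g-g$, and so
\begin{equation}
(s-L-W)\hat u=g,\qquad \Pi\hat u=\hat Pg .
\label{eq:model}
\end{equation}
In the stationary case $\av{\tilde g}=\hat g$, and Eq.~\eqref{eq:model} is replaced by
\begin{equation}
-(L+W)\hat u=g-\hat g .
\label{eq:model0}
\end{equation}
Let $r=R_f^\dagger h$, or, in the stationary case, let $r\pi$ be the target steady state. Then $\bar r=\Pi r$ and $\av{r,(s-L_f)\hat u}=\av{h,\hat u}$. Pairing Eq.~\eqref{eq:model} or \eqref{eq:model0} with $r$ gives
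\begin{equation}
\begin{aligned}
\av{\bar r-\hat r,g}&=\av{r,(V-W)\hat u}\\
&=\av{\Pp r,V\hat u}-\av{\bar r,\sigma\Pp\hat u}.
\end{aligned}
\label{eq:error}
\end{equation}
For the velocity, take $g=\Lambda$ and $\hat U=U+\hat u$. Since $v=\av{r,L_f\hat U}$,
\begin{equation}
v-\hat v=\av{r,\,VU-\Lambda+(V-W)\hat u}.
\label{eq:errorv}
\end{equation}

\emph{Proof of Theorem~\ref{th:exact}.} For Markovian CVs, $R$ and $V$ map resolved functions to resolved functions, and $w_0$ is resolved. Hence $W=V$ on such functions, $\Lambda=VU$, and the errors \eqref{eq:error} and \eqref{eq:errorv} vanish.

It remains to show injectivity. If $\tilde g=\Xi\tilde g$, then $u=R\tilde g$ solves $(s-L_f)u=0$, so $u=0$. In the stationary case $L_fu=\av{\tilde g}$. Averaging with $r$ gives $\av{\tilde g}=0$, so $u$ is constant. In both cases $\tilde g=Vu=0$.

\emph{Refinement.} For nested partitions whose microstates shrink to points, the projections converge strongly to $\Pi$ at full resolution. Since $R$ and $VR$ are compact, $Q$ and $\Xi$ converge in operator norm, and $\Lambda$ converges in $L^2$. The predictions therefore converge whenever $1-\Xi$ is invertible at full resolution.

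\section{General error bound}

For resolved weights $\varrho_1$ and $\varrho_2$, the Cauchy--Schwarz inequality and Eq.~\eqref{eq:poincare} give
\begin{equation}
|\av{\varrho_1\varrho_2\,\Pp w,Vu}|\le\eta\,\av{\varrho_1^2\Gamma(w)}^{1/2}\av{\varrho_2^2\Gamma(u)}^{1/2}.
\label{eq:key}
\end{equation}
Equation~\eqref{eq:energy} gives $\cE(\hat u)\le\av{\tilde g,Q\tilde g}\le C^2\|g\|^2$. Moreover,
\[
|\av{\bar r,\sigma\Pp\hat u}|=|\av{\bar r\,\Pp\sigma,\Pp\hat u}|\le\omega\|\bar r\|\sqrt{\eps\,\cE(\hat u)} .
\]
Taking the supremum over $g$ in Eq.~\eqref{eq:error} yields
\begin{equation}
\|\bar r-\hat r\|\le C\big[\eta\,\cE(r)^{1/2}+\sqrt\eps\,\omega\|\bar r\|\big].
\label{eq:pre}
\end{equation}

Testing the equation for $r$ with $r$ itself gives
\[
s\|r\|^2+\cE(r)=\av{h,\bar r}+\av{r,Vr}.
\]
By Eq.~\eqref{eq:key}, $\av{r,Vr}\le F\|\bar r\|\cE(r)^{1/2}+\eta\,\cE(r)$. Solving the quadratic inequality,
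\begin{equation}
\cE(r)^{1/2}\le\frac{F\|\bar r\|+\av{h,\bar r}^{1/2}}{1-\eta}.
\label{eq:Er}
\end{equation}
Equations~\eqref{eq:pre} and \eqref{eq:Er} prove Eq.~\eqref{eq:general}.

For an equilibrium reference, $W=\Pi V$ and $\Lambda=\Pi VU$, so Eq.~\eqref{eq:errorv} reads $v-\hat v=\av{\Pp r,V\hat U}$. Since $LU=0$, we have $\cE(U,\hat u)=0$, and the martingale $U(x_t)$ shows that $\cE(U)=D_\infty$. Hence $\cE(\hat U)\le D_\infty+C^2\|\Lambda\|^2$. Equations~\eqref{eq:key} and \eqref{eq:Er} then give Eq.~\eqref{eq:generalv}, which completes the proof of Theorem~\ref{th:general}.

\section{Conservative forces}

Under the assumptions of Theorem~\ref{th:eq}, $s-L_f$ is self-adjoint in $L^2(\mu)$, with quadratic form $s\av{u,u}_\mu+\int\Gamma(u)\,\dd\mu$. Because $e^\phi$ is resolved, $\Pi$ is also an orthogonal projection in $L^2(\mu)$. Equation~\eqref{eq:key} with $\varrho_1=\varrho_2=e^{\phi/2}$ shows that
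\[
N=R_f^{1/2}\,\Pp V\,R_f^{1/2}
\]
has norm at most $\eta$ in $L^2(\mu)$. The operator $s-L-\Pi V=s-L_f+\Pp V$ therefore has the inverse
\begin{equation}
\hat R=R_f^{1/2}KR_f^{1/2},\qquad K=(1+N)^{-1},
\end{equation}
with $\|K-1\|\le\eta/(1-\eta)$. If $\tilde g=\Xi\tilde g$, then $R\tilde g$ lies in the kernel of $s-L-\Pi V$, so $\tilde g=0$. Thus $1-\Xi$ is invertible. Equation~\eqref{eq:model} gives $\hat P=\Pi\hat R\Pi$, and Eq.~\eqref{eq:eqbound} follows.

Since $\partial_s\hat R=-\hat R^2$, we have $\hat M^{(n)}=n!\,\av{h,\hat R^n1}_\mu$ at $s=0$. The same formula with $R_f$ gives $M^{(n)}$. Write
\[
\hat R^n=R_f^{1/2}K(R_fK)^{n-1}R_f^{1/2}
\]
and expand each $K$ as $1+(K-1)$. With $\|R_f\|=t_1$,
\[
\|K(R_fK)^{n-1}-R_f^{\,n-1}\|\le\big[(1-\eta)^{-n}-1\big]t_1^{\,n-1},
\]
which proves Eq.~\eqref{eq:moments}.

In the stationary case, $\av{e^\phi(L+\Pi V)u}=\av{e^\phi L_fu}=0$ for all $u$. If $\tilde g=\Xi\tilde g$, then $u=R\tilde g$ solves $(L+\Pi V)u=\av{\tilde g}$, so $\av{\tilde g}=0$. Testing with $e^\phi u$ gives $(1-\eta)\av{e^\phi\Gamma(u)}\le0$. Hence $u$ is constant and $\tilde g=\Pi Vu=0$. Finally, averaging Eq.~\eqref{eq:model0} over $\mu$ gives $\hat g=\int g\,\dd\mu$.

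\section{Driving along a periodic collective variable}

We prove Theorem~\ref{th:ness}. After a reflection, $\mathcal A>0$. Write $a=\beta f$ and $\eta_*=\eta_*[g]$, and note that $\eta\le\eta_*$. Let $\bar\pi\propto e^{-\beta G}$ be the density of $z$.

\emph{Weak form.} Let $\mathcal X$ be the space of functions $X=\Theta\xi+w$, with $\Theta$ real and $w\in H^1$ periodic, modulo constants. It is a Hilbert space with the product $\cE$. We split $X=\bar X(\xi)+X^\perp$, where $X^\perp=\Pp w$ and $\bar X'$ is periodic. Since $\xi$ has no critical points, $\Pi$ is bounded on $H^1$. The functionals
\[
\ell_k(X)=\oint k\,\bar X'\,\dd z
\]
are therefore bounded for smooth periodic $k$, and $\ell_1(X)=\Theta$. Equation~\eqref{eq:poincare} holds on $\mathcal X$, because $\Gamma_\parallel$ ignores functions of $\xi$.

Consider the equation
\begin{equation}
(L+\Pi V+\alpha\,\Pp V)X_\alpha=g,\qquad X_\alpha\in\mathcal X .
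\label{eq:ring}
\end{equation}
The value $\alpha=1$ gives the target dynamics, and $\alpha=0$ gives the rule. Let $k$ be the periodic solution of $k'+ak=g\bar\pi$,
\[
k(z)=\int_{-\infty}^z g(z')\bar\pi(z')\,e^{-\int_{z'}^za}\,\dd z'>0 .
\]
To a periodic test function $w=\bar w+w^\perp$, assign $Y\in\mathcal X$ with $\bar Y'=\bar w'-a\bar w$ and $Y^\perp=w^\perp$. This map is a bijection because $\mathcal A\ne0$. It satisfies
\[
\cE(w,X)-\av{\bar w,VX}=\cE(Y,X),\qquad \av{w,g}=-\ell_k(Y),
\]
the second after an integration by parts. Equation~\eqref{eq:ring} is thus equivalent to
\begin{equation}
\cE(Y,X_\alpha)-\alpha\av{Y^\perp,VX_\alpha}=\ell_k(Y)\quad\text{for all }Y\in\mathcal X .
\label{eq:weak}
\end{equation}
By Eq.~\eqref{eq:key} the left side is coercive, and the Lax--Milgram theorem gives a unique solution.

Put $\Theta_\alpha=\ell_1(X_\alpha)$, and define $Z\in\mathcal X$ by $\cE(Z,X)=\ell_1(X)$ for all $X$. Choosing $Y=Z$ gives
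\begin{equation}
\Theta_0=\ell_k(Z),\qquad \Theta_1-\Theta_0=\av{Z^\perp,VX_1}.
\label{eq:diff}
\end{equation}

\emph{Weighted estimates.} The positive function $\lambda=g\bar\pi/k=k'/k+a$ satisfies
\[
\lambda'=\lambda\,[(\ln g-\beta G)'+a-\lambda].
\]
At its maximum the bracket vanishes, so $\lambda\le\max|a|+\max|(\ln g-\beta G)'|$. Both $\lambda$ and $|k'/k|$ are therefore at most $\eta_*/\sqrt{\eps D_{\max}}$.

For a smooth periodic $\varrho(z)$, let $X^{[\varrho]}\in\mathcal X$ be obtained from $X$ by multiplying both $\bar X'$ and $X^\perp$ by $\varrho$. Then
\[
\nabla X^{[\varrho]}=\varrho\,\nabla X+\varrho'X^\perp\nabla\xi .
\]
Use $Y=X_1^{[1/k]}$ in Eq.~\eqref{eq:weak}, and $X=Z^{[k]}$ in the definition of $Z$. This gives
\begin{align*}
\Theta_1&=\av{\Gamma(X_1)/k}-\av{(\lambda/k)\,X_1^\perp\,\Gamma(\xi,X_1)},\\
\Theta_0&=\av{k\,\Gamma(Z)}+\av{k'Z^\perp\,\Gamma(\xi,Z)}.
\end{align*}
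We bound the last terms by Eq.~\eqref{eq:key} with $\beta f=1$, for which $\eta$ becomes $\sqrt{\eps D_{\max}}$. The result is
\begin{align*}
\Theta_1&\ge(1-\eta_*)\av{\Gamma(X_1)/k}>0,\\
\Theta_0&\ge(1-\eta_*)\av{k\,\Gamma(Z)}>0 .
\end{align*}
Now apply Eq.~\eqref{eq:key} to Eq.~\eqref{eq:diff} with $\varrho_1=1/\varrho_2=\sqrt k$. Since $|y|\le2|\sinh(y/2)|$,
\begin{equation}
\Big|\ln\frac{\Theta_1}{\Theta_0}\Big|\le\frac{|\Theta_1-\Theta_0|}{\sqrt{\Theta_0\Theta_1}}\le\frac{\eta}{1-\eta_*}.
\label{eq:ratio}
\end{equation}

\emph{Identification.} First take $g=1$. If $\tilde g=\Xi\tilde g$, then $u=R\tilde g$ is periodic and solves $(L+\Pi V)u=\av{\tilde g}$. By uniqueness, $u=\av{\tilde g}X_0$ up to a constant. As $\Theta_0>0$, this forces $\av{\tilde g}=0$, so $u$ is constant and $\tilde g=0$. Thus $1-\Xi$ is invertible.

The function $\hat U$ of Appendix~\ref{app:op} solves $(L+\Pi V)\hat U=\hat v$ and has $\ell_1(\hat U)=1$. Hence $\hat v\,\Theta_0=1$ for $g=1$, and $\hat v>0$. For general $g$, Eq.~\eqref{eq:model0} shows that $X_0=(\hat g/\hat v)\hat U-\hat u$, so $\Theta_0=\hat g/\hat v$. Averaging Eq.~\eqref{eq:ring} with $\alpha=1$ over the target steady state gives $\Theta_1v=\av g_f$. Equation~\eqref{eq:ratio}, used for $1$ and for $g$, now proves both bounds.

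\section{Two systems with the same CV trajectories}

We prove Theorem~\ref{th:lower}. Let $z$ and $y$ be angles, and let $\beta=1$. An overline denotes the average over $z$.

\emph{Construction.} Let $e(y)$ be the positive multiple of $\cos y+\frac18\cos2y$ with mean square $1$. It is even, has mean zero, and has a positive third moment $\gamma$. Its derivative has only simple zeros, at the two ends of the half period starting at $y=0$. For small $\kappa$ of either sign, define
\begin{gather*}
\theta(z)=\kappa\,(\sin z+\tfrac12\sin2z),\qquad \rho=n/\psi,\\
\psi=\cos\theta+e\sin\theta>0,\qquad n=-\sin\theta+e\cos\theta .
\end{gather*}
For each $z$, the functions $\psi$ and $n$ are orthonormal in $y$. We take $\pi\propto\psi^2$. The potential of mean force is then flat, $\Pi\rho=0$ and $\Pi\rho^2=1$. Direct differentiation gives
\[
\partial_z\psi=\theta'\rho\,\psi,\quad \partial_z\rho=-\theta'(1+\rho^2),\quad \psi^2\partial_y\rho=e' .
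\]

We choose $\bm\nu=0$ and $\mathbb{D}={\rm diag}(1,d)$, with
\[
d=\frac{1}{e'(y)}\int_0^y\big[\theta''(n^2-\psi^2)-(1+4\theta'^2)\psi n\big]\dd y' .
\]
The integrand is even and has mean zero. The integral is therefore periodic and vanishes at both zeros of $e'$, so $d$ is smooth and periodic. At $\kappa=0$, $d=-(\int_0^ye)/e'$. This is positive inside the half period, where $e$ decreases and has mean zero. At the two ends it equals $-e/e''>0$. By continuity $d>0$ for small $\kappa$, and Eq.~\eqref{eq:poincare} holds with a finite $\eps$ that is common to $\pm\kappa$.

For $u=u_0(z)+u_1(z)\rho$, the two parts of the generator are
\begin{align*}
\psi^{-2}\partial_z(\psi^2\partial_zu)={}&u_0''-2\theta'u_1'-\theta''u_1(1+\rho^2)\\
&+(u_1''+2\theta'u_0')\rho,\\
\psi^{-2}\partial_y(\psi^2d\,\partial_yu)={}&u_1\big[\theta''(\rho^2-1)-(1+4\theta'^2)\rho\big].
\end{align*}
The terms in $\rho^2$ cancel in the sum, leaving
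\begin{equation}
Lu=j'+(u_1''-u_1+2\theta'j)\,\rho,\qquad j=u_0'-2\theta'u_1 .
\label{eq:closed}
\end{equation}

\emph{Equal laws.} Functions of this form are preserved by $e^{tL}$, which acts through a parabolic system for $(u_0,u_1)$. They are also preserved by multiplication with functions of $z$, and $\av u=\overline{u_0}$. The system is unchanged under $\kappa\to-\kappa$, $u_1\to-u_1$. Every multi-time average $\av{g_1(z_{t_1})\cdots g_m(z_{t_m})}$ is therefore even in $\kappa$. The systems with $\pm\kappa$ have the same law of CV trajectories.

\emph{Different velocities.} By Eq.~\eqref{eq:closed}, the solution $U=z+w_0$ of $LU=0$ has a constant $j$ and $u_1=2jb$, where
\[
b=(1-\partial_z^2)^{-1}\theta'=\kappa\,(\tfrac12\cos z+\tfrac15\cos2z).
\]
The condition $\overline{u_0'}=1$ fixes $1/j=1+4\,\overline{\theta'b}=1+\tfrac75\kappa^2$. Furthermore,
\[
\partial_zU=j+u_1'\rho+\theta'u_1(1-\rho^2),\qquad \Pi\,\partial_zU=j .
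\]

Under a constant force, $v=\av{r,L_fU}=f\av{r,\partial_zU}$. The stationary density is given by the Neumann series $r=[1-(VR)^\dagger]^{-1}1=1+fr_1+O(f^2)$. Here $\av{r_1}=0$, and $\cE(r_1,w)=\av{\partial_zw}$ for all periodic $w$. Since $\cE(U,w)=0$, we find $r_1=-w_0$. The resolved part of $r_1$ does not contribute, because $\Pi\,\partial_zU$ is constant. Thus
\[
\av{r_1,\partial_zU}=-\av{u_1\rho,\partial_zU}=\overline{\theta'u_1^2\,\Pi\rho^3}.
\]
Now $\Pi\rho^3=\gamma+O(\kappa)$ and $\overline{\theta'b^2}=(\tfrac1{20}+\tfrac1{16})\kappa^3=\tfrac9{80}\kappa^3$. Hence
\begin{equation}
v=\frac{f}{1+\frac75\kappa^2}+\frac{9}{20}\gamma\kappa^3\big[1+O(\kappa)\big]f^2+O(f^3).
\end{equation}
Fix a small $\kappa>0$. For the systems with $\pm\kappa$, the linear coefficients agree and the quadratic ones have opposite signs. Therefore $\ln(v_+/v_-)=c_1f+O(f^2)$ with $c_1>0$. Since $\eta=\sqrt\eps\,|f|$, the theorem follows. The effective dynamics built from $G$ and $D$ predicts $v=f$, which misses the factor $1+\frac75\kappa^2$.

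\end{document}
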